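\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\wt}{\widetilde}

\title[Contact embeddings via flexible branched covers]{Infinitely many contact embeddings in $(S^{2n-1},\xi_{\std})$ for $n\ge 3$, via flexible branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that for every $n\ge 3$, some formal class of contact embeddings of $(ST^*S^{n-1},\xi_{\std})$ into $(S^{2n-1},\xi_{\std})$ contains infinitely many contact isotopy classes. For $n\ge 4$ this is a theorem of Zhou, and $n=3$ is the remaining case of a conjecture of Casals and Etnyre. The embeddings are told apart by the singular homology of flexible fillings of their branched covers.
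\end{abstract}

\section{Introduction}

Contact embeddings of codimension at least $4$ obey an $h$-principle \cite{EM}. Those of codimension $2$, which generalize transverse links, do not. For each $n\ge 3$, Casals and Etnyre \cite{CE} found two contact embeddings of the unit cotangent bundle $(ST^*S^{n-1},\xi_{\std})$ into $(S^{2n-1},\xi_{\std})$ that are formally isotopic but not contact isotopic, and they conjectured that ``two'' can be replaced by ``infinitely many'' \cite[Conjecture 1.5]{CE}. Zhou \cite{Zhou} proved this for $n\ge 4$ and found three embeddings for $n=3$. This note gives a simpler proof, which treats all $n\ge 3$ at once.

\begin{theorem}\label{thm:main}
Let $n\ge 3$. There is an infinite family of contact embeddings of $(ST^*S^{n-1},\xi_{\std})$ into $(S^{2n-1},\xi_{\std})$, any two of which are formally isotopic and no two of which are contact isotopic. In fact, no contactomorphism of the sphere carries the image of one to the image of another.
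\end{theorem}

We first describe the earlier proofs. The embeddings in \cite{CE} are push-offs of Legendrian spheres. They are distinguished by their double branched covers, for which \cite{CE} gives a surgery description. The argument of \cite{Zhou} applies this to boundaries of the flexible Lagrangians of \cite{EGL}. It uses ambient Legendrian surgery and handle trading to fill each cover by a cotangent bundle with subcritical handles attached, and checks that the cover is asymptotically dynamically convex. It then computes positive symplectic cohomology from Cieliebak's theorem on subcritical handles, the Viterbo isomorphism and minimal models of loop spaces. The convexity step is the one that fails for $n=3$.

\begin{remark}
Other approaches to non-simplicity use contact homology relative to the submanifold \cite{CFC}, or a stabilization of contact submanifolds \cite{Avdek}.
\end{remark}

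From Casals and Etnyre we take the idea of passing to a branched cover, but none of the other steps above is needed. We build the ambient ball from $D^*S^{n-1}\times D^2$ by attaching flexible handles in the complement of $D^*S^{n-1}\times\{0\}$. Its branched covers are then flexible too, so we can use the following general fact.

\begin{theorem}[{Lazarev \cite[Theorem 1.1]{Laz}}]\label{thm:laz}
If a contact manifold has vanishing first Chern class, then any two flexible Weinstein fillings of it have isomorphic integral cohomology.
\end{theorem}

This is the only place where holomorphic curves enter. (It comes from the same theory of asymptotic dynamical convexity that \cite{Zhou} uses. Unlike the parts quoted there for $n\ge 4$, it covers loose critical handles.) What is left is a problem in differential topology: to find infinitely many homology circles with a common boundary, whose $6$-fold covers have different homology. We solve it by surgering different isotropic summands of one intersection form. This device is borrowed from the construction of slice disks \cite{Levine}; see \cite{MM} for slice disks of a classical knot distinguished by their Alexander module kernels. The same proof also applies to spheres; compare \cite[Question 1.21]{EF}.

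\begin{proposition}\label{prop:sphere}
Theorem \ref{thm:main} holds with $(S^{2n-3},\xi_{\std})$ in place of $(ST^*S^{n-1},\xi_{\std})$.
\end{proposition}

\section{Proof of the $n\ge 3$ case}

Contact structures and contactomorphisms are cooriented, and homology is integral unless stated otherwise. A formal contact embedding is a smooth embedding $h$ together with a homotopy of bundle monomorphisms over $h$, from $dh$ to one that maps contact hyperplanes to contact hyperplanes conformally symplectically. A formal isotopy is a path of these. Here are the standard facts we use, all for $n\ge 3$.

\begin{enumerate}
\item\label{f:flex} \emph{Flexible domains} \cite[Chapters 7, 11, 13, 14]{CiE}. A Legendrian link is loose if its components have disjoint loose charts, which are certain Darboux balls each missing the other components. A Legendrian sphere can be made loose by a homotopy supported in a small ball (stabilization). A $2n$-dimensional Weinstein domain is flexible if it is built by successively attaching subcritical handles, and $n$-handles along loose links. If a compact $2n$-manifold has a handle decomposition with indices $\le n$, then each homotopy class of nondegenerate $2$-forms on it contains a flexible Weinstein structure. Two flexible structures in the same class have contactomorphic boundaries.

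\item\label{f:wall} \emph{Handle trading} \cite[Theorem 3]{Wall}. If $Z$ is a compact connected $2n$-manifold and $(Z,\partial Z)$ is $(n-1)$-connected, then $Z$ has a handle decomposition with indices $\le n$.

\item\label{f:cover} \emph{Branched covers} \cite{Gei97}, \cite[\S 2]{Gir}. Let $B$ be a closed connected codimension $2$ contact submanifold of a contact sphere $S$, with neighborhood $(B\times D^2,\ker(\alpha_B+r^2d\theta))$. The $m$-fold cyclic cover of $S\setminus B$, completed by $(B\times D^2,\ker(\alpha_B+mr^2d\theta))$, is the contact branched cover. Up to contactomorphism, it depends only on $m$ and the contactomorphism type of the pair $(S,B)$.
\end{enumerate}

The construction starts from the following smooth manifolds.

\begin{proposition}\label{prop:Z}
There are compact oriented $2n$-manifolds $Z_k$, $k\ge 1$, all with the same connected oriented boundary $Y$, such that:
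\begin{enumerate}
\item[(a)] $\pi_1(Y)=\pi_1(Z_k)=\Z$ and $H_*(Z_k)\cong H_*(S^1)$;
\item[(b)] $(Z_k,Y)$ is $(n-1)$-connected;
\item[(c)] if $\wt Z_k$ is the connected $6$-fold cover, the torsion subgroup of $H_*(\wt Z_k)$ has order $12k^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Gamma=\Z[t^{\pm1}]$, $f=t-1+t^{-1}$ and $(d_1,d_2,d_3)=(f^2,f,1)$. We first realize an intersection form by handles, as in \cite[Chapter 5]{WallBook}. Take disjoint $n$-disks $\Delta_1,\Delta_2,\Delta_3$ in $\partial(S^1\times D^{2n-1})$. Write $d_i$ as a sum of terms $\pm t^j$, and for each term take a small $n$-disk meeting $\partial\Delta_i$ transversely at its center with sign $\pm$. Join these small disks into one disk $\Delta_i'$ by thin bands from a base disk, the band for $\pm t^j$ winding $j$ times around $S^1$. By general position, the bands avoid each other and the other disks. Push the six disks into $S^1\times D^{2n-1}$, the $\Delta_i$ deeper than the $\Delta_i'$. Attach $n$-handles along their boundaries, using the framings that extend over the disks.

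The result is a manifold $X\simeq S^1\vee\bigvee_6S^n$. Its boundary $Y$ has $\pi_1(Y)=\pi_1(X)=\Z$, because $n\ge 3$. The disks and the cores form embedded spheres $a_i,b_i$ with trivial normal bundles, which are a basis of $\pi_n(X)=\Gamma^6$. The $a_i$ are pairwise disjoint, so are the $b_i$, and the $\Gamma$-valued intersection numbers are $a_i\cdot b_j=\delta_{ij}d_i$. All coefficients below are invariant under $t\mapsto t^{-1}$, so we may compute bilinearly. Set
\[
x=a_1+fa_3,\qquad y=a_2+ka_3,\qquad z=b_1+kb_2-fb_3 .
\]
Tubing together parallel copies of the $a_i$ represents $x$ and $y$ by disjoint embedded spheres with trivial normal bundles. In the same way, the $b_i$ give such a sphere for $z$. Since
\[
x\cdot z=f^2-f^2=0,\qquad y\cdot z=kf-kf=0,
\]
the Whitney trick isotopes $z$ off $x\cup y$. Let $Z_k$ be the result of surgery on these three spheres, with any framings. Then $\partial Z_k=Y$ for every $k$.

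Let $V$ be the trace of the surgery. Up to homotopy, $V$ is $X$ with $(n+1)$-cells attached along $x,y,z$. As $x,y,z,b_3,b_2,a_3$ is a basis of $\pi_n(X)$, we get $V\simeq S^1\vee\bigvee_3S^n$, the three spheres being $b_3,b_2,a_3$. On the other hand, $V$ is $Z_k$ with three $n$-cells attached. Hence $\pi_1(Z_k)=\pi_1(V)=\pi_1(Y)$, and the sequence of $(V,Z_k)$ gives $H^j(Z_k;\Gamma)=0$ for $j>n$. By duality $H_j(Z_k,Y;\Gamma)=0$ for $j<n$, and (b) follows from the Hurewicz theorem.

Now take coefficients in $R=\Gamma/(t^m-1)$, that is, pass to $m$-fold covers. The sequence of $(V,Z_k)$ shows that $H_j(Z_k;R)\cong H_j(S^1)$ for $j\ne n-1,n$, and it contains
\[
0\to H_n(Z_k;R)\to R^3\xrightarrow{\ A\ }R^3\to H_{n-1}(Z_k;R)\to 0 .
\]
The map $A\colon H_n(V;R)\to H_n(V,Z_k;R)$ records intersection numbers with $x,y,z$. In the corresponding basis $e_1,e_2,e_3$ of the target,
\[
A(b_3)=fe_1+ke_2,\qquad A(b_2)=fe_2,\qquad A(a_3)=\pm fe_3 .
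\]
For $m=1$ we have $f=1$, so $A$ is invertible and (a) follows.

For $m=6$, only $H_{n-1}$ can have torsion. We have $t^6-1=fg$ with $g=t(t^2-1)(t^2+t+1)$. Modulo the three relations given by $A$, the relations $fge_i=0$ amount to $kge_2=0$. So, as a $\Gamma$-module,
\[
H_{n-1}(\wt Z_k)=\langle e_1,e_2,e_3\mid fe_1+ke_2,\ fe_2,\ kge_2,\ fe_3\rangle .
\]
Here $e_2$ generates a copy of $\Gamma/(f,kg)$, and the quotient by it is $(\Gamma/f)^2\cong\Z^4$. Finally $\Gamma/f=\Z[\zeta]$ with $\zeta=e^{\pi i/3}$, so $\Gamma/(f,kg)$ has order $|kg(\zeta)|^2=12k^2$. This proves (c).
\end{proof}

By (a), $TZ_k$ is trivial. So by (b) and facts \eqref{f:flex} and \eqref{f:wall}, we may give $Z_k$ a flexible Weinstein structure inducing its orientation. Fix a loop $\sigma$ generating $\pi_1(Y)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $w=re^{i\theta}$, consider
\[
P=\{|p|^2+|w|^2\le 1\}\subset T^*S^{n-1}\times\C,\qquad \lambda=\lambda_{\can}+r^2d\theta .
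\]
This is a subcritical Weinstein domain, after the usual Morse perturbation. Let $F=P\cap\{w=0\}$. Its boundary $B\subset\partial P$ is a contact submanifold, equal to $(ST^*S^{n-1},\xi_{\std})$. We attach three Weinstein handles, all away from $F$.

First, stabilize the Legendrian sphere $\{p=0,\ w=1\}$ in a small ball to get a loose sphere $\Lambda$. Attach an $n$-handle to $P$ along $\Lambda$, and call the result $W_0$. Let $\mu\subset\partial W_0$ be a meridian of $B$, and $T\subset\partial W_0\setminus B$ a closed tubular neighborhood of $\mu$. Second, for $k\ge1$, join $W_0$ to $Z_k$ by a $1$-handle with one foot inside $T$. Third, attach a $2$-handle along an isotropic circle in the interior of $T\#Y$ representing $\mu\sigma^{-1}$. Call the result $W_k$.

Up to homotopy, the last two handles form a cylinder from $\mu$ to $\sigma$, so
\begin{equation}\label{eq:glue}
W_k\simeq W_0\cup_{\mu=\sigma}Z_k .
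\end{equation}
Write $(S_k,\xi_k)$ for the contact boundary of $W_k$. Every $S_k$ contains $O=S_0\setminus\operatorname{int}T$, and hence contains $B$.

\begin{claim}\label{c:std}
For every $k\ge 0$ there is a contactomorphism $\phi_k\colon (S_k,\xi_k)\to(S^{2n-1},\xi_{\std})$.
\end{claim}
\begin{proof}
The domain $W_0$ is contractible, since $\Lambda$ generates $\pi_{n-1}(P)$ and $P\simeq S^{n-1}$. By \eqref{eq:glue} and (a), so is every $W_k$. Since $W_k$ is Weinstein and $n\ge 3$, we have $\pi_1(S_k)=\pi_1(W_k)=0$. So $W_k$ is diffeomorphic to $D^{2n}$ by the $h$-cobordism theorem \cite[\S 9]{Milnor}. It is flexible, as $1$- and $2$-handles are subcritical. The oriented ball has only one homotopy class of nondegenerate $2$-forms, so fact \eqref{f:flex} applies.
\end{proof}

For $k\ge 1$, our embeddings are $\iota_k=\phi_k|_B$.

\begin{claim}\label{c:distinct}
The pairs $(S_k,B)$, $k\ge 1$, are pairwise not contactomorphic.
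\end{claim}
\begin{proof}
We have $P\setminus F\simeq S^{n-1}\times S^1$. Hence $\pi_1(W_k\setminus F)=\Z$, generated by $\mu=\sigma$. Pull the Weinstein structure back to the connected $6$-fold cover of $W_k\setminus F$. Over $P\setminus F$ the covering is $\theta\mapsto6\theta$, and $\lambda$ pulls back to $\lambda_{\can}+6r^2d\theta$. This form extends smoothly over $r=0$ and gives a subcritical domain $\wt P$. Filling in $F$ in this way, we obtain a Weinstein domain $\wt W_k$ whose boundary is the $6$-fold contact branched cover of $(S_k,B)$.

The domain $\wt W_k$ is built from $\wt P\sqcup\wt Z_k$ by attaching six lifts of each of our three handles. A loose chart is a ball, so it lifts to six disjoint loose charts. Therefore $\wt Z_k$ is flexible, the six lifts of $\Lambda$ form a loose link, and $\wt W_k$ is flexible.

Each lift of $\Lambda$ generates $\pi_{n-1}(\wt P)$, so the part of $\wt W_k$ over $W_0$ is $\wt W_0\simeq\bigvee_5S^n$. As in \eqref{eq:glue}, $\wt W_k\simeq\wt W_0\cup_{S^1}\wt Z_k$, where the circle generates $H_1(\wt Z_k)=\Z$. By Mayer--Vietoris and (c), the torsion subgroup of $H_*(\wt W_k)$, and hence that of $H^*(\wt W_k)$, has order $12k^2$. Also $H^2(\wt W_k)\to H^2(\wt Z_k)$ is injective. It sends $c_1(\wt W_k)$ to the pullback of $c_1(Z_k)\in H^2(Z_k)=0$, so $c_1(\wt W_k)=0$. By Theorem \ref{thm:laz}, the contact manifolds $\partial\wt W_k$ are pairwise distinct. The claim now follows from fact \eqref{f:cover}.
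\end{proof}

\begin{claim}\label{c:formal}
Infinitely many of the $\iota_k$ lie in one formal isotopy class.
\end{claim}
\begin{proof}
As a smooth manifold, $S_k$ is obtained from $O\cup(T\#Y)$ by surgery on a circle in $T\#Y$ representing $\mu\sigma^{-1}$. Homotopic circles are isotopic in these dimensions, and a circle has two framings. So, after passing to infinitely many $k$, there are a sphere $S\supset O$ and diffeomorphisms $\psi_k\colon S\to S_k$ equal to the identity on $O$. Let $D\subset S$ be the complement of a small open ball in $S\setminus O$.

Fix a symplectic trivialization of $TW_0$. Since $W_0$ and $W_k$ are contractible, it extends over $W_k$. The Liouville field identifies $TW_k|_{S_k}$ with $\R\oplus TS_k$. Pulling back by $\psi_k$, we get trivializations $\tau_k$ of $\R\oplus TD$ that all agree over $O$. Two of them differ by a based map $D/O\to GL^+(2n,\R)$. The circle $\mu$ is unknotted in $S_0$, so $O\cong S^{2n-3}\times D^2$ and $D/O\simeq S^{2n-2}$. By Bott periodicity, $\pi_{2n-2}(SO(2n))$ has at most two elements. So, after passing again to infinitely many $k$, the $\tau_k$ are homotopic relative to $O$.

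Take two such indices $k,l$. An almost contact structure on $D$ is given by a nondegenerate $2$-form on $\R\oplus TD$. The one that $\tau_k$ induces from the standard form on $\R^{2n}$ gives $\psi_k^*\xi_k$. Hence $\psi_k^*\xi_k$ and $\psi_l^*\xi_l$ are homotopic on $D$ through almost contact structures, relative to $O$. Cover this homotopy by a path of automorphisms of $TD$ that starts at the identity and is the identity over $O$. This makes $\phi_k\psi_k$ a formal contact embedding of $(D,\psi_l^*\xi_l)$ into $(S^{2n-1},\xi_{\std})$ whose homotopy of monomorphisms is constant over $O$. The map $\phi_l\psi_l$ is a genuine contact embedding of the same disk.

The space of formal contact embeddings of a codimension $0$ disk is connected. Indeed, shrinking the disk to its center shows that this space is weakly equivalent to the unitary frame bundle of $\xi_{\std}$. So the two embeddings of $D$ are formally isotopic. Restricting the formal isotopy to $B\subset O$ gives one from $\iota_k$ to $\iota_l$.
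\end{proof}

A contact isotopy of embeddings extends to an ambient contact isotopy \cite[Theorem 2.6.12]{GeiBook}. The theorem therefore follows from Claims \ref{c:distinct} and \ref{c:formal}.
\end{proof}

\section{Discussion of the spherical case}

The cotangent bundle was used only to produce the initial pair $(W_0,F)$. For spheres this step is not needed.

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Let $W_0=P$ be the unit ball in $\C^{n-1}\times\C$, with $\lambda_{\can}$ replaced by the radial Liouville form of $\C^{n-1}$. Let $F=P\cap\{w=0\}$, so that $B=(S^{2n-3},\xi_{\std})$. Then $W_0\setminus F\simeq S^1$, and both $W_0$ and $\wt W_0$ are standard balls. Attach the $1$-handle and the $2$-handle as before. The proofs of the three claims go through, with the references to $\Lambda$ omitted.
\end{proof}

\begin{remark}
The degree $6$ is the smallest for which this construction can work. If $m$ is a prime power, the $m$-fold cover of $Y$ has finite $H_{n-1}$. By (b), this group surjects onto $H_{n-1}$ of the $m$-fold cover of $Z_k$, so only finitely many groups can occur.
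\end{remark}

\begin{remark}
Neither the conjecture of \cite{CE} nor the theorem of \cite{Zhou} prescribes the formal class, and ours differs from theirs. Their examples are formally isotopic to the push-off of the Legendrian unknot. Ours are smoothly knotted, and the knotting is what leaves room for flexible fillings with different homology. We do not know whether the class of that push-off contains infinitely many contact isotopy classes when $n=3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Avdek}
R.~Avdek, \emph{Stabilization of divisors in high-dimensional contact manifolds}, arXiv:2311.00435.

\bibitem{CE}
R.~Casals and J.~B.~Etnyre, \emph{Non-simplicity of isocontact embeddings in all higher dimensions}, Geom. Funct. Anal. \textbf{30} (2020), 1--33.

\bibitem{CiE}
K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

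\bibitem{CFC}
L.~C\^ot\'e and F.-S.~Fauteux-Chapleau, \emph{Homological invariants of codimension 2 contact submanifolds}, arXiv:2009.06738.

\bibitem{EGL}
Y.~Eliashberg, S.~Ganatra and O.~Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. IMRN (2020), no.~8, 2408--2435.

\bibitem{EM}
Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{EF}
J.~B.~Etnyre and R.~Furukawa, \emph{Braided embeddings of contact 3-manifolds in the standard contact 5-sphere}, arXiv:1510.03091.

\bibitem{Gei97}
H.~Geiges, \emph{Constructions of contact manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 455--464.

\bibitem{GeiBook}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge Stud. Adv. Math. 109, Cambridge Univ. Press, 2008.

\bibitem{Gir}
F.~Gironella, \emph{On some examples and constructions of contact manifolds}, Math. Ann. \textbf{376} (2020), 957--1008.

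\bibitem{Laz}
O.~Lazarev, \emph{Contact manifolds with flexible fillings}, Geom. Funct. Anal. \textbf{30} (2020), 188--254.

\bibitem{Levine}
J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

\bibitem{MM}
J.~Meier and A.~N.~Miller, \emph{Slice disks modulo local knotting}, arXiv:2503.09870.

\bibitem{Milnor}
J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{Wall}
C.~T.~C.~Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) \textbf{3} (1971), 597--604.

\bibitem{WallBook}
C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\bibitem{Zhou}
Z.~Zhou, \emph{Infinite not contact isotopic embeddings in $(S^{2n-1},\xi_{\std})$ for $n\ge 4$}, arXiv:2112.07905.

\end{thebibliography}
\end{document}
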